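\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\upe}{\mathrm e}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\CMSO}{\mathrm{CMSO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Logical limit laws for minor-closed classes:\\
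unlabelled graphs and modular counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gcal$ be a proper, addable, minor-closed class of graphs. We show that the random
\emph{unlabelled} connected graph from $\Gcal$ obeys the zero-one law in monadic second-order
logic (MSO), with an exponentially small error term, and that the random unlabelled graph from
$\Gcal$ obeys the MSO-convergence law. This proves a conjecture of Heinig, M\"uller, Noy and
Taraz, who established the labelled laws. For labelled and unlabelled graphs alike, we extend
the laws to MSO with edge sets and modular counting. For connected graphs, the probability of
such a sentence is exponentially close to a periodic sequence of rationals, and every such
sequence in $[0,1]$ occurs. The main step is to show that a random automorphism of the random
unlabelled graph has linearly many fixed points. This also gives smoothness and the limiting
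distribution of the small components, answering a question of McDiarmid. Finally, we show that
unlabelled forests have the least limiting probability of being connected among these classes,
and that exponential growth cannot replace the excluded minor.

\vspace{1ex}
\emph{Keywords:} random graphs, unlabelled graphs, graph minors, logical limit laws.
\end{abstract}

\section{Introduction}

Given a logical language and a sequence $(G_n)_n$ of random graphs, one can ask how the
probability $\Pee(G_n\models\varphi)$ that $G_n$ satisfies a sentence $\varphi$ behaves as
$n$ grows. The \emph{convergence law} holds if it has a limit for every $\varphi$, and the
\emph{zero-one law} holds if this limit is always $0$ or $1$.

We consider four languages. First order logic ($\FO$) quantifies over vertices, and monadic
second-order logic ($\MSO$) also over sets of vertices. In $\MSO_2$ one may further quantify
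over edges and sets of edges, and test incidence. \emph{Counting} monadic second-order logic
($\CMSO$) is $\MSO_2$ together with the predicates ``$|X|\equiv a \pmod q$'', for fixed $a$
and $q$. For instance, connectedness is expressible in $\MSO$, Hamiltonicity in $\MSO_2$, and
having an even number of leaves in $\CMSO$.

A class of graphs $\Gcal$ is \emph{addable} if a graph belongs to it exactly when all its
components do, and joining two components by an edge never leads out of it. Forests, planar
graphs and $K_t$-minor-free graphs ($t\ge3$) are examples. Extending a theorem of
McColm~\cite{McColm} on trees, Heinig, M\"uller, Noy and Taraz~\cite{HMNT} considered random
\emph{labelled} graphs from a proper, addable, minor-closed class. They proved the
$\MSO$-zero-one law for the random connected graph and the $\MSO$-convergence law for the
unrestricted one. Independently, Dawar and Kopczy\'nski~\cite{DK} obtained the first law for
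addable classes that are \emph{small} (at most $n!\,\upe^{O(n)}$ labelled graphs on $n$
vertices), and the second under a smoothness assumption. Without addability the laws can fail:
Atserias, Kreutzer and Noy~\cite{AKN} showed that they do so for graphs on any surface other
than the sphere.

It is conjectured in~\cite[Section~6]{HMNT} that both laws remain true when one samples an
isomorphism class uniformly at random. As explained there, the obstacle is that the necessary
information on random unlabelled graphs was available only for subcritical
classes~\cite{DFKKR}, and these do not include the planar graphs. Stufler~\cite{StuflerCubic}
has recently enumerated unlabelled cubic planar graphs and announced further work on planar
graphs. That approach uses the decomposition into $3$-connected pieces and the enumeration of
planar maps. We prove the conjecture for all classes at once, without any asymptotic
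enumeration.

Call a class $\Gcal$ \emph{admissible} if it contains $K_1$, is addable, is closed under
deleting bridges, and some complete graph is not a minor of any of its members. Every addable,
minor-closed class containing $K_1$, other than the class of all graphs, is admissible. So are,
for example, the bipartite planar graphs. We write $G_n$ for the uniformly random $n$-vertex
graph from $\Gcal$ and $C_n$ for the uniformly random connected one. In the \emph{labelled
model} we sample from graphs on $[n]=\{1,\dots,n\}$, and in the \emph{unlabelled model} from
their isomorphism classes.

\begin{theorem}\label{thm:conn}
Let $\Gcal$ be admissible, and consider either model. For every $\varphi\in\CMSO$ there are
a periodic sequence $(p_n)_n$ of rational numbers and a constant $\alpha>0$ such that
\[ \Pee(C_n\models\varphi)=p_n+O(\upe^{-\alpha n}). \]
If $\varphi\in\MSO_2$, then $p_n$ is identically $0$ or identically $1$. Conversely, every
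periodic sequence of rationals in $[0,1]$ arises from some $\varphi\in\CMSO$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $\Gcal$ be admissible, and consider either model. Then $G_n$ obeys the
$\MSO_2$-convergence law. For every $\varphi\in\CMSO$ there is a $q$ such that
$\Pee(G_n\models\varphi)$ converges along each residue class modulo $q$.
\end{theorem}

These results contain Theorems~1.1 and~1.2 of~\cite{HMNT} as well as the conjecture. In the
labelled model the substantial novelty is the treatment of counting. Since ``$n$ is even'' is
a $\CMSO$-sentence, residue classes cannot be avoided. A convergence law of this modular kind
was proved by Kolaitis and Kopparty~\cite{KK} for first order logic with parity quantifiers on
the binomial random graph.

The labelled laws in~\cite{HMNT} rest on structural results of McDiarmid~\cite{McD09} and of
McDiarmid, Steger and Welsh~\cite{MSW}. Most of our work goes into their unlabelled
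counterparts. A \emph{pendant copy} of a connected rooted graph $H$ is an induced copy of $H$
that is joined to the rest of the graph by a single edge, at its root. The \emph{fragment}
$\Frag(G)$ is obtained from $G$ by removing a largest component, and $v(G)$ is the number of
vertices of $G$.

\begin{theorem}\label{thm:structure}
Let $\Gcal$ be admissible, and consider the unlabelled model. Let $g_n$ and $c_n$ count all,
respectively the connected, unlabelled $n$-vertex graphs in $\Gcal$, and let $\rho$ be the
radius of convergence of $G(z)=\sum_n g_nz^n$. Then the following hold:
\begin{enumerate}
\item For each connected rooted $H\in\Gcal$ there is an $\alpha>0$ such that $C_n$ has at least
$\alpha n$ pendant copies of $H$ with probability $1-O(\upe^{-\alpha n})$;
\item $c_n/c_{n+1}\to\rho$, $G(\rho)<\infty$ and $g_n\sim G(\rho)\,c_n$;
\item $\Ee\, v(\Frag(G_n))=O(1)$, and $\Frag(G_n)$ converges in total variation to the random
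unlabelled graph $R$ given by $\Pee(R=H)=\rho^{v(H)}/G(\rho)$ for $H\in\Gcal$.
\end{enumerate}
\end{theorem}

McDiarmid~\cite{McD09} asked whether his results extend to unlabelled graphs, and
Stufler~\cite{StuflerGibbs} proved the convergence in (iii) under the hypothesis that $(c_n)_n$
is a subexponential sequence. The bound on the expectation in (iii) is Conjecture~3
of~\cite{McD20} in the case of admissible classes.

Next we turn to the limiting probabilities. Let $\tau\approx0.5228$ be the limiting
probability that a random unlabelled forest is connected~\cite{PS}.

\begin{theorem}\label{thm:limits}
Let $\Gcal$ be admissible and minor-closed, and consider the unlabelled model. Then
$\lim_n\Pee(G_n\text{ is connected})\ge\tau$, with equality only for forests. The limiting
probabilities of $\FO$-sentences and those of $\MSO_2$-sentences for $G_n$ have the same
closure. It is a finite union of intervals contained in $[0,1-\tau]\cup[\tau,1]$, and for
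forests it equals this set.
\end{theorem}

The first assertion is Conjecture~2 of~\cite{McD20} in the case of proper minor-closed
classes.\footnote{The constant is defined in the same way in~\cite{McD20}, although a different
numerical value is printed there.} Finally, in view of~\cite{DK} one might expect that an
exponential bound on $g_n$ could replace the excluded minor. Here the two models differ.

\begin{proposition}\label{prop:counter}
There is an addable class, closed under deleting bridges and with at most $40^n$ unlabelled
graphs on $n$ vertices, whose random unlabelled connected graph does not obey the
$\MSO$-convergence law.
\end{proposition}

Section~\ref{sec:prelim} collects notation and the results that we quote.
Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and
Theorems~\ref{thm:conn} and~\ref{thm:gen} in Section~\ref{sec:laws}.
Sections~\ref{sec:limits} and~\ref{sec:counter} contain the proofs of
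Theorem~\ref{thm:limits} and Proposition~\ref{prop:counter}. We close with some open questions.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and classes are closed under isomorphism. We write $e(G)$ for the
number of edges of $G$, and $G\cup H$ for the disjoint union. For rooted graphs $G$ and $H$, the
rooted graph $G\oplus H$ is obtained by identifying the roots of disjoint copies of them. The
number of fixed points of a permutation $\sigma$ is $\fix(\sigma)$. Fixed points count as cycles
of length one.

A vertex set $W$ is \emph{pendant} if it induces a connected subgraph and exactly one edge
leaves it. Its \emph{root} is the end of that edge in $W$.

\begin{lemma}\label{lem:disjoint}
Let $G$ be connected with $v(G)>2h$. Then distinct pendant sets of size $h$ are disjoint, and
no edge joins them. Consequently, if we attach new pendant sets of size $h$ to vertices of $G$,
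then any other pendant set of size $h$ in the resulting graph was already pendant in $G$, with
the same root.
\end{lemma}

\begin{proof}
Let $W\ne W'$ be pendant of size $h$. Suppose that they meet. Neither contains the other and both
are connected, so the edge leaving $W$ lies inside $W'$ and vice versa. Thus no edge leaves
$W\cup W'$. The same is true if they are disjoint and joined by an edge. This is impossible, as
$v(G)>2h$. The last assertion follows by applying the first to the enlarged graph.
\end{proof}

\subsection{Logical preliminaries}

For a sentence $\varphi$ and rooted graphs $G,G'$, write $G\equiv_\varphi G'$ if, for every
rooted graph $F$ (not necessarily connected),
\[ G\oplus F\models\varphi\quad\Longleftrightarrow\quad G'\oplus F\models\varphi . \]
Roots are ignored when evaluating $\varphi$. The equivalence class $[G]$ is the \emph{type} of
$G$. By the definition, $[G][G']:=[G\oplus G']$ is well defined and makes the types into a
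commutative monoid.

\begin{lemma}\label{lem:types}
If $\varphi\in\CMSO$, there are finitely many types. If $\varphi\in\MSO_2$, then for every type
$x$ there is an $a\ge1$ with $x^a=x^{a+1}$.
\end{lemma}

\begin{proof}
The first assertion is a special case of Courcelle's theorem~\cite{Courcelle} that
$\CMSO$-definable sets of graphs are recognizable. For the second we use two standard facts on
finite relational structures~\cite[Theorems~2.2 and~2.3]{Compton}. Agreement on all monadic
second-order sentences of quantifier depth at most $k$ is preserved by disjoint unions; and,
when $a$ is large enough, $a$ and $a+1$ disjoint copies of a structure agree on these sentences.

Let $x=[G]$, and let $S$ be the incidence structure of $G$ with the root deleted and the edges
at the root marked. Take the disjoint union of $a$ copies of $S$ and the incidence structure of
$F$ with its root marked. Declaring all marked edges incident with the marked vertex gives the
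incidence structure of $G\oplus\dots\oplus G\oplus F$. Hence $\varphi$ translates into a sentence
about the disjoint union that is independent of $a$ and $F$, and the two facts apply.
\end{proof}

\subsection{Preliminaries on admissible classes}

From the theory of graph minors we need only the following.

\begin{theorem}[\cite{Mader,NSTW}]\label{thm:small}
For every $t$ there is an integer $d$ such that every $K_t$-minor-free graph on $n$ vertices has
at most $dn$ edges, and there are at most $n!\,d^n$ such graphs on $[n]$.
\end{theorem}

Until Section~\ref{sec:counter}, $\Gcal$ is a fixed admissible class. Note that it contains all
forests. Let $\Ccal_n$ be the set of its connected members on $[n]$, and let $\Ucal\Gcal$ and
$\Ucal\Ccal_n$ denote the corresponding sets of isomorphism classes. We include the empty graph
in $\Gcal$, and do not regard it as connected.

We treat the two models together. An unlabelled graph $H$, possibly rooted, has weight
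$w(H)=1$ in the unlabelled model and $w(H)=1/|\Aut(H)|$ in the labelled model. Let $g_n$, $c_n$
and $r_n$ be the total weights of the $n$-vertex graphs, connected graphs and rooted connected
graphs in $\Gcal$. Put
\[ G(z)=\sum_{n\ge0}g_nz^n,\qquad C(z)=\sum_{n\ge1}c_nz^n,\qquad T(z)=\sum_{n\ge1}r_nz^n. \]
These are the usual ordinary, respectively exponential, generating functions. Thus
\begin{equation}\label{eq:exp}
G(z)=\exp\Big(\sum_{k\ge1}C(z^k)/k\Big)\ \text{ (unlabelled)},\qquad
G(z)=\exp(C(z))\ \text{ (labelled)}.
\end{equation}

Let $\Scal_n$ be the set of pairs $(G,\sigma)$ with $G\in\Ccal_n$, where $\sigma$ is any
automorphism of $G$ in the unlabelled model and the identity in the labelled model. Each
$H\in\Ucal\Ccal_n$ accounts for exactly $n!\,w(H)$ pairs. So we may realise $C_n$, up to
isomorphism, as the first entry of a uniformly random pair $(C_n,\sigma_n)\in\Scal_n$. Using
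Burnside's lemma for the second identity, we have
\begin{equation}\label{eq:burnside}
|\Scal_n|=n!\,c_n,\qquad r_n=c_n\,\Ee\fix(\sigma_n).
\end{equation}

\section{The structure of the random graph}\label{sec:structure}

In the labelled model one finds pendant copies by showing that they can be attached to a given
graph in very many ways. In the unlabelled model, a large automorphism group could make most of
these ways isomorphic. The following theorem, which is trivial in the labelled model, removes
this difficulty.

\begin{theorem}\label{thm:fix}
There is an $\eps>0$ such that $\Pee(\fix(\sigma_n)\le\eps n)\le\upe^{-\eps n}$ for all
sufficiently large $n$.
\end{theorem}

The proof has three parts. The excluded minor shows that automorphisms with few cycles are rare.
A lemma on permutation groups then turns short cycles into a subgroup of subexponential index
with linearly many orbits. Finally we count pendant paths on $h$ vertices. The subgroup forces
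their density to be at least of order $\rho^h$, while a shortage of fixed points forces it to be
at most of order $\rho^{2h}$.

\subsection{Automorphisms with few cycles}

\begin{lemma}\label{lem:fewcycles}
For every $\delta>0$ there is a $D\ge1$ such that, for all $n\ge m\ge1$, at most
$n!\,\upe^{\delta n}D^m$ pairs $(G,\sigma)\in\Scal_n$ are such that $\sigma$ has exactly $m$
cycles.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:small} there is an integer $d$ such that $e(F)\le d\,v(F)$ for every minor
$F$ of a graph in $\Gcal$. Given $(G,\sigma)$, let $Q$ be the graph whose vertices are the cycles
of $\sigma$, two distinct cycles being adjacent if an edge of $G$ joins them. In that case
\emph{every} vertex of either cycle has a neighbour in the other.

We claim that $Q$ has no $K_{2d+2}$-minor. Otherwise let $B_1,\dots,B_{2d+2}$ be its branch sets,
and let $V_i\subseteq V(G)$ be the union of the cycles in $B_i$. Since $B_i$ is connected, each
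component of $G[V_i]$ meets every cycle in $B_i$. It therefore has a neighbour in $V_j$ for
every $j\ne i$. Contracting all these components and deleting the remaining vertices gives a
minor of $G$ with minimum degree at least $2d+1$, a contradiction. By Theorem~\ref{thm:small}
there is thus a constant $b$ such that, given $\sigma$, there are at most $m!\,b^m$
possibilities for $Q$, each with at most $bm$ edges.

Put $\eta=\delta/(d+1)$, and fix $\sigma$ and $Q$. The edge set of $G$ is a union of orbits of
$\langle\sigma\rangle$ on pairs of vertices. Between cycles of lengths $k$ and $\ell$ there are
$j=\gcd(k,\ell)$ orbits, and inside a cycle of length $\ell$ there are
$j=\lfloor\ell/2\rfloor$. In both cases each orbit has size at least $j$. So each vertex and
each edge of $Q$ contributes to $\sum_G\upe^{-\eta e(G)}$ a factor of at most
\[ (1+\upe^{-\eta j})^j\le\exp(j\upe^{-\eta j})\le \upe^{1/\eta}. \]
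As $e(G)\le dn$, there are at most $\upe^{\eta dn}\upe^{(b+1)m/\eta}$ possibilities for $G$.
Finally, the number of permutations of $[n]$ with $m$ cycles is
\[ \frac{n!}{m!}\sum_{\ell_1+\dots+\ell_m=n}\frac1{\ell_1\cdots\ell_m}
\le\frac{n!}{m!}\,\upe^{\eta n}\Big(\sum_{\ell\ge1}\upe^{-\eta\ell}\Big)^m
\le\frac{n!}{m!}\,\upe^{\eta n}\eta^{-m}. \]
Multiplying the three bounds proves the lemma.
\end{proof}

The next lemma is a standard supermultiplicativity argument; compare~\cite{MSW}.

\begin{lemma}\label{lem:growth}
The limit $\gamma=\lim_n c_n^{1/n}$ exists, $1<\gamma<\infty$, and $c_n\le\gamma^n$ for all $n$.
Moreover $T(1/\gamma)\le1$, and
\begin{equation}\label{eq:two}
\sum_{k=1}^{n-1}r_kr_{n-k}\le2n\,c_n .
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence of $j\ge1$ rooted connected graphs from $\Gcal$, join consecutive roots by
edges, and mark the first and the last root. The result lies in $\Gcal$ and determines the
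sequence, since the path between the marks is unique. In both models this gives
$[z^n]\sum_{j\ge1}T(z)^j\le n^2c_n$. For $j=2$ the marks form an oriented bridge, which
gives~\eqref{eq:two}.

As $r_1=1$, we obtain $r_k^{\lfloor n/k\rfloor}\le n^2c_n$. Hence
$\liminf_n c_n^{1/n}\ge r_k^{1/k}\ge c_k^{1/k}$ for every $k$. So the limit exists and
$c_k\le\gamma^k$. It is finite by Lemma~\ref{lem:fewcycles}, and exceeds $1$ because
$r_3\ge3/2$. For $0<z<1/\gamma$ the series $\sum_jT(z)^j$ converges, so $T(z)<1$. Now let $z$
tend to $1/\gamma$.
\end{proof}

From now on $\rho:=1/\gamma$. We shall see in Section~\ref{sec:frag} that this is also the
radius of convergence of $G(z)$.

\subsection{A lemma on permutation groups}

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a permutation group on $n$ points, and let $\sigma\in\Gamma$ be uniformly random.
There are subgroups $\Gamma=\Delta_0\ge\Delta_1\ge\cdots$ and integers $m_0,m_1,\ldots\in[n]$
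such that, for every $i$:
\begin{enumerate}
\item $\Delta_i$ has at least $m_i$ orbits;
\item $[\Delta_i:\Delta_{i+1}]\le(n/m_i)^{m_i}$;
\item the expected number of points in cycles of $\sigma$ of length at most $i$ is at most $m_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For tuples of points, write $u\approx u'$ if they lie in the same $\Gamma$-orbit, and let
$\Stab(u)$ be the pointwise stabiliser of $u$. An \emph{$i$-trajectory} is a tuple
$(v,\pi v,\dots,\pi^iv)$ with $\pi\in\Gamma$. Equivalently, it is a tuple $(v_0,\dots,v_i)$ with
$(v_0,\dots,v_{i-1})\approx(v_1,\dots,v_i)$. In particular $\Gamma$ permutes the
$i$-trajectories. We construct partitions $\Pcal_i$ of the points, and an $i$-tuple $u_B$ for each
$B\in\Pcal_i$, such that:
\begin{itemize}
\item[(a)] $B$ is an orbit of $\Stab(u_B)$;
\item[(b)] the tuples $(u_B,v)$ with $v\in B\in\Pcal_i$ are $i$-trajectories, and every
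$i$-trajectory lies in the orbit of one of them.
\end{itemize}
For $\Pcal_0$ we take the orbits of $\Gamma$, with empty tuples. Given $B\in\Pcal_i$, pick
$v\in B$ and extend $(u_B,v)$ backwards to an $(i+1)$-trajectory $(y,u_B,v)$. Put
$u'_B=(y,u_B)$, so that $u'_B\approx(u_B,v)$. Split $B$ into orbits of $\Stab(u'_B)$, and give
each of them the tuple $u'_B$. This defines $\Pcal_{i+1}$, and (a) holds.

A tuple $(u'_B,v')$ is a trajectory if and only if $(u_B,v')\approx u'_B$, which by (a) is
equivalent to $v'\in B$. By (b), the first $i+1$ entries of any $(i+1)$-trajectory can be
mapped to some $u'_B$ by an element of $\Gamma$. So (b) holds for $\Pcal_{i+1}$ too.

Let $m_i=|\Pcal_i|$ and $\Delta_i=\bigcap_{B\in\Pcal_i}\Stab(u_B)$. Each part of $\Pcal_i$ is
$\Delta_i$-invariant, which gives (i). Since $u'_B\approx(u_B,v)$, we have
\[ [\Stab(u_B):\Stab(u'_B)]=[\Stab(u_B):\Stab(u_B,v)]=|B|. \]
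Hence $[\Delta_i:\Delta_{i+1}]\le\prod_{B\in\Pcal_i}|B|\le(n/m_i)^{m_i}$, which is (ii).

A point $v$ lies in a cycle of length at most $i$ exactly when the last entry of
$(v,\sigma v,\dots,\sigma^iv)$ repeats an earlier entry. Fix a trajectory $(v_0,\dots,v_i)$ with
this property. The probability that $\sigma v_j=v_{j+1}$ for all $j<i$ is the reciprocal of the
orbit size of $(v_0,\dots,v_{i-1})$, and this orbit size equals that of $(v_0,\dots,v_i)$.
So the expectation in (iii) is the number of orbits of such trajectories. By (a) and (b) it is at
most $m_i$.
\end{proof}

\subsection{There are many fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
We work in the unlabelled model. If the theorem fails, then there are an infinite set of
integers $n$, to which we restrict attention, and numbers $\eps_n\to0$ such that
$\Pee(\fix(\sigma_n)\le\eps_nn)\ge\upe^{-\eps_nn}$. Put $\kappa_n=\frac12\upe^{-\eps_nn}$, and call
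a permutation group \emph{bad} if at least a fraction $\kappa_n$ of its elements have at most
$\eps_nn$ fixed points. By averaging, the set $\Fcal_n$ of graphs in $\Ucal\Ccal_n$ with a bad
automorphism group has size at least $\kappa_nc_n$. Thus
\begin{equation}\label{eq:large}
|\Fcal_n|=\gamma^n\upe^{o(n)}.
\end{equation}

\emph{Step 1: a subgroup with many orbits.}
Apply Lemma~\ref{lem:fewcycles} with $\delta=\frac14\ln\gamma$, and choose $\beta\in(0,1)$ with
$D^\beta\le\gamma^{1/4}$. At most $n!\,n\gamma^{n/2}$ pairs in $\Scal_n$ have at most $\beta n$
cycles. After discarding at most $2n\gamma^{n/2}$ graphs, we may therefore assume that for each
$G\in\Fcal_n$ at least half of the automorphisms have more than $\beta n$ cycles. Such an
automorphism has at least $\beta n/2$ cycles of length at most $L:=\lceil2/\beta\rceil$. So
Lemma~\ref{lem:group}, applied to $\Aut(G)$, gives $m_L\ge\beta n/4$.

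There are at most $n^{L+1}$ possible vectors $(m_0,\dots,m_L)$. Shrinking $\Fcal_n$ while
keeping~\eqref{eq:large}, we may assume that this vector depends only on $n$. Passing to a
subsequence, we may assume that each $m_j/n$ converges. Let $i\le L$ be the least index for
which the limit is positive, and call this limit $2\mu$. For $j<i$ we have $m_j=o(n)$, so
\[ I_n:=\prod_{j<i}(n/m_j)^{m_j}=\upe^{o(n)}. \]
Hence, for large $n$ and every $G\in\Fcal_n$, some subgroup $\Delta\le\Aut(G)$ of index at most
$I_n$ has at least $\mu n$ orbits.

Now fix $h$ with $x:=\rho^h\le\mu/100$. Let $P$ be the path on $h$ vertices rooted at an end,
and put $k=\lfloor\mu xn/8\rfloor$. Let $\Fcal'_n$ consist of the graphs in $\Fcal_n$ with at
most $k$ pendant copies of $P$, and let $\Fcal''_n=\Fcal_n\setminus\Fcal'_n$.

\emph{Step 2: graphs with few pendant paths.}
Let $G\in\Fcal'_n$, and choose one vertex from each orbit of $\Delta$. The $k$-subsets $X$ of the
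chosen set lie in distinct $\Delta$-orbits, and each $\Aut(G)$-orbit of sets splits into at most
$I_n$ orbits of $\Delta$. So we obtain at least $(\mu n/k)^k/I_n\ge(8/x)^k/I_n$ non-isomorphic
pairs $(G,X)$.

Attach a pendant copy of $P$ to each vertex of $X$. The result lies in $\Ucal\Ccal_{n+kh}$, and by
Lemma~\ref{lem:disjoint} it has at most $2k$ pendant copies of $P$. Specifying which of them are
new determines $(G,X)$ up to isomorphism, so each result arises at most $4^k$ times. Since
$c_{n+kh}\le\gamma^nx^{-k}$, we get
\begin{equation}\label{eq:few}
|\Fcal'_n|\le I_n\,(x/8)^k\,4^k\,c_{n+kh}\le I_n\,2^{-k}\gamma^n.
\end{equation}

\emph{Step 3: graphs with many pendant paths.}
Let $G\in\Fcal''_n$ have exactly $N>k$ pendant copies of $P$. By Lemma~\ref{lem:disjoint},
deleting all of them leaves a graph $G_0\in\Ucal\Ccal_{n-Nh}$ to which they are all attached. Let
$f(v)$ be the number of copies attached to $v\in V(G_0)$. Then $G$ is determined by $G_0$ and the
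orbit of $f$ under $\Gamma:=\Aut(G_0)$. Restriction to $G_0$ is a surjective homomorphism from
$\Aut(G)$ onto the stabiliser $\Gamma_f$, and it does not increase the number of fixed points.
Hence $\Gamma_f$ is bad.

Fix $G_0$ and $N$, and consider the functions $f:V(G_0)\to\{0,1,\dots\}$ with sum $N$. The number
of orbits of those with a bad stabiliser is
\[ \frac1{|\Gamma|}\sum_{f:\ \Gamma_f\text{ bad}}|\Gamma_f|
\le\frac1{\kappa_n|\Gamma|}\sum_{\sigma\in\Gamma:\ \fix(\sigma)\le\eps_nn}
\big|\{f:\ f\circ\sigma=f\}\big|. \]
A $\sigma$-invariant function is constant on cycles. With $z:=\upe x<1/2$, each term of the last
sum is therefore at most
\[ z^{-N}\prod_{\text{cycles }Y\text{ of }\sigma}\frac1{1-z^{|Y|}}
\le z^{-N}(1-z)^{-\eps_nn}(1-z^2)^{-n/2}\le z^{-N}\,2^{\eps_nn}\,\upe^{z^2n}. \]
There are at most $\gamma^{n-Nh}=\gamma^nx^N$ choices for $G_0$. Summing over $N$ gives
\begin{equation}\label{eq:many}
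|\Fcal''_n|\le\gamma^n\upe^{z^2n+o(n)}\sum_{N>k}\upe^{-N}
\le\gamma^n\exp\big(-(\mu/8-\upe^2x)\,xn+o(n)\big).
\end{equation}
As $\upe^2x<\mu/8$, the bounds~\eqref{eq:few} and~\eqref{eq:many} contradict~\eqref{eq:large}.
\end{proof}

\subsection{Pendant copies}

We can now run the argument of McDiarmid, Steger and Welsh~\cite{MSW} on the fixed points. Let
$H\in\Ccal_h$ be rooted at $1$. An \emph{appearance} of $H$ in $(G,\sigma)\in\Scal_n$ is a pendant
set $W$ with root $\min W$, fixed pointwise by $\sigma$, such that the increasing bijection
$[h]\to W$ is an isomorphism from $H$ to $G[W]$. The next theorem implies part (i) of
Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:pendant}
In either model, for every $H\in\Ccal_h$ there is an $\alpha>0$ such that $(C_n,\sigma_n)$ has at
least $\alpha n$ appearances of $H$ with probability $1-O(\upe^{-\alpha n})$.
\end{theorem}

\begin{proof}
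Take $\eps$ from Theorem~\ref{thm:fix}, let $n$ be large, and put
$k=\lfloor\eps\rho^hn/(8\,h!)\rfloor$. Let $\Bcal\subseteq\Scal_n$ be the set of pairs with more
than $\eps n$ fixed points and at most $k$ appearances of $H$.

Choose a sequence of $k$ disjoint $h$-subsets of $[n+kh]$. Using increasing bijections, place $H$
on each of them and a pair from $\Bcal$ on the remaining $n$ points. Choose $k$ fixed points of
this pair, join the $i$th smallest to the root of the $i$th copy of $H$, and extend the
automorphism by the identity. The result lies in $\Scal_{n+kh}$, and by Lemma~\ref{lem:disjoint}
it has at most $2k$ appearances of $H$. All choices can be recovered once we know which
appearances are new. Hence
\[ |\Bcal|\,\frac{(n+kh)!}{n!\,h!^k}\Big(\frac{\eps n}k\Big)^k\le4^k(n+kh)!\,\gamma^{n+kh}. \]
It follows that $|\Bcal|/|\Scal_n|\le2^{-k}\gamma^n/c_n=2^{-k}\upe^{o(n)}$. Together with
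Theorem~\ref{thm:fix}, this completes the proof.
\end{proof}

\subsection{Smoothness}

We deduce a ratio limit by exchanging two patterns whose sizes differ by one. This idea is due to
Kesten~\cite{Kesten}, who used it for self-avoiding walks. For smoothness of labelled classes
see~\cite{BCR,McD09}.

\begin{lemma}\label{lem:smooth}
In either model, $c_n/c_{n+1}\to\rho$.
\end{lemma}

\begin{proof}
An \emph{$\ell$-site} of $(G,\sigma)$ is a fixed vertex whose neighbours are one non-leaf and
$\ell$ fixed leaves. Let $n!\,s_n(i,j)$ be the number of pairs in $\Scal_n$ with exactly $i$
$1$-sites and $j$ $2$-sites. Adding a fixed leaf to a $1$-site turns it into a $2$-site, and
neither creates nor destroys any other site. There are $n+1$ choices for the label of the new
leaf, the old labels being shifted in order, and the operation is undone by deleting either leaf
of a $2$-site. Double counting gives
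\begin{equation}\label{eq:switch}
i\,s_n(i,j)=2(j+1)\,s_{n+1}(i-1,j+1)\qquad(i\ge1).
\end{equation}
So for fixed $n_0\ge1$ and $M$, the numbers $\rho^{n_0+j}s_{n_0+j}(M-j,j)$, $0\le j\le M$, are
proportional to $\binom Mj(\rho/2)^j$. Each of them is at most $1$ by Lemma~\ref{lem:growth}, so
their sum is at most $M+1$. With $p=\rho/(2+\rho)$, we conclude that
\[ \rho^ns_n(i,j)\le(n+1)\,\Pee(\Bin(i+j,p)=j)\qquad\text{for all }n,i,j. \]

Let $I$ and $J$ be the numbers of $1$-sites and $2$-sites of $(C_n,\sigma_n)$. By
Theorem~\ref{thm:pendant} for $H=K_2$, we have $I\ge\alpha n$ with probability $1-o(1)$. As
$\rho^nc_n=\upe^{o(n)}$, Hoeffding's inequality shows that for each fixed $\eta>0$,
\[ \Pee\big(I\ge\alpha n\text{ and }|J-p(I+J)|\ge\eta(I+J)\big)\le\upe^{-2\eta^2\alpha n+o(n)}. \]
Thus $2J/I\to2p/(1-p)=\rho$ in probability. Summing~\eqref{eq:switch} in its two directions gives
\[ \frac{c_{n+1}}{c_n}\ge\Ee\,\frac I{2(J+1)}\ge\frac1\rho-o(1),\qquad
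\frac{c_{n-1}}{c_n}\ge\Ee\,\frac{2J}{I+1}\ge\rho-o(1), \]
and these two inequalities prove the lemma.
\end{proof}

\subsection{The fragment}\label{sec:frag}

The following theorem completes the proof of Theorem~\ref{thm:structure}. Once~\eqref{eq:conv}
below is known, the convergence in the unlabelled model also follows from~\cite{StuflerGibbs}. We
give a direct argument, which bounds the expectation as well.

\begin{theorem}\label{thm:frag}
In either model, $G(\rho)<\infty$, $g_n\sim G(\rho)c_n$ and $\Ee\,v(\Frag(G_n))=O(1)$. The
isomorphism class of $\Frag(G_n)$ converges in total variation to the random graph $R$ given by
$\Pee(R=H)=w(H)\rho^{v(H)}/G(\rho)$ for $H\in\Ucal\Gcal$.
\end{theorem}

\begin{proof}
By~\eqref{eq:burnside} and Theorem~\ref{thm:fix}, there is an $a>0$ with $r_n\ge anc_n$ for all
$n$. With $A=4/a^2$, inequality~\eqref{eq:two} then gives
\begin{equation}\label{eq:conv}
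\sum_{1\le k\le n/2}k\,c_kc_{n-k}\le A\,c_n .
\end{equation}

We first show that $g_n\le Mc_n$ for some constant $M$ and all $n\ge1$.
Differentiating~\eqref{eq:exp} gives $ng_n=\sum_{k=1}^nd_kg_{n-k}$, where
$d_k\le\sum_{j\mid k}jc_j$. By Lemma~\ref{lem:growth} there is a constant $B$ with
$d_k\le kc_k+k^2\gamma^{k/2}\le Bkc_k$ for all $k$. Fix an integer $K\ge4AB$. Suppose that
$n\ge2K$ and that $g_m\le Mc_m$ for $1\le m<n$. We split the sum into the ranges $k\le n/2$,
$\,n/2<k\le n-K$ and $k>n-K$, and use~\eqref{eq:conv} in the first two. This yields
\[ g_n\le\frac{ABM}n\,c_n+\frac{ABM}K\,c_n+B\sum_{m<K}g_mc_{n-m}\le\Big(\frac M2+B'\Big)c_n, \]
where, by Lemma~\ref{lem:smooth}, the constant $B'$ can be chosen independently of $n$ and $M$.
So the claim follows by induction if $M\ge2B'$ is large enough to cover all $n<2K$.

If every component of an $n$-vertex graph has fewer than $n/2$ vertices, then some union of
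components has between $n/3$ and $n/2$ vertices. Hence, by~\eqref{eq:conv},
\[ \Ee\,v(\Frag(G_n))\le\frac1{g_n}\Big(\sum_{1\le k\le n/2}k\,g_kc_{n-k}
+n\sum_{n/3\le k\le n/2}g_kg_{n-k}\Big)\le MA+3M^2A. \]
In particular the laws of the fragments are tight. For fixed $H\in\Ucal\Gcal$ and $n>2v(H)$,
Lemma~\ref{lem:smooth} gives
\[ \Pee(\Frag(G_n)\cong H)=\frac{w(H)\,c_{n-v(H)}}{g_n}=(1+o(1))\,w(H)\rho^{v(H)}\frac{c_n}{g_n}. \]
By tightness, every limit point $\lambda$ of the sequence $c_n/g_n\in[1/M,1]$ satisfies
$\lambda G(\rho)=1$. So $G(\rho)<\infty$ and $c_n/g_n\to1/G(\rho)$. The point probabilities now
converge to those of $R$, which implies convergence in total variation.
\end{proof}

\section{The logical limit laws}\label{sec:laws}

\subsection{The law for connected graphs}

The $\MSO$ proofs in~\cite{McColm,HMNT,DK} construct one pendant graph whose presence determines
the type of the whole graph. With counting no such graph need exist. We construct instead a finite
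family of pendant graphs, such that a random choice among them gives the type a known
distribution.

A \emph{bouquet} is a rooted connected graph in $\Gcal$ in which every edge at the root is a
bridge. Since $\Gcal$ is admissible, the bouquets are precisely the graphs obtained by joining a
new root to the roots of zero or more disjoint rooted connected graphs from $\Gcal$. In particular
they are closed under $\oplus$.

\begin{theorem}\label{thm:coset}
For every $\varphi\in\CMSO$ there are an integer $h$, distinct graphs $U_1,\dots,U_s\in\Ccal_h$
rooted at $1$, and a periodic sequence $(\Acal_n)_n$ of $s$-element sets of types, such that
\[ \{[U_1\oplus F],\dots,[U_s\oplus F]\}=\Acal_n \]
for every bouquet $F$ on $n-h+1$ vertices. If $\varphi\in\MSO_2$, then $s=1$ and $\Acal_n$ does
not depend on $n$.
\end{theorem}

\begin{proof}
The types of bouquets form a finite commutative monoid $M$. Let $\iota$ be an idempotent power of
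the product of all its elements. Every element of $M$ divides $\iota$, so $A:=\iota M$ is an
abelian group with identity $\iota$. If $\varphi\in\MSO_2$, this group is trivial by
Lemma~\ref{lem:types}. Put $t=\iota[K_2]$, and for a bouquet $U$ define
\[ \theta(U)=\iota[U]\,t^{1-v(U)}\in A. \]
Then $\theta(U\oplus U')=\theta(U)\theta(U')$ and $\theta(K_2)=\iota$. The image $A_0$ of $\theta$
is closed under multiplication, so it is a subgroup of the finite group $A$.

Fix a bouquet $E$ of type $\iota$. For each $a\in A_0$ choose a bouquet $U$ with
$\theta(U)=a\,\theta(E)^{-1}$. Let $U_a$ be $E\oplus U$ with leaves added at the root, so that all
the $U_a$ have the same number $h$ of vertices. Then $\theta(U_a)=a$ and $[U_a]\in A$, whence
$[U_a]=at^{h-1}$. For a bouquet $F$ on $n-h+1$ vertices we get
\[ [U_a\oplus F]=[U_a]\cdot\iota[F]=a\,\theta(F)\,t^{n-1}. \]
As $a$ runs through $A_0$, this runs through the coset $\Acal_n:=A_0t^{n-1}$, which is periodic in
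$n$. It remains to label each $U_a$ by $[h]$, with root $1$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $U_1,\dots,U_s\in\Ccal_h$ be distinct and rooted at $1$. Apart from an exponentially small
fraction of its elements, $\Scal_n$ can be partitioned into blocks of size $s$ with the following
property. For each block there is a bouquet $F$ such that the graphs of its $s$ pairs are
isomorphic to $U_1\oplus F,\dots,U_s\oplus F$, respectively.
\end{lemma}

\begin{proof}
Let $n>2h$. By Theorem~\ref{thm:pendant} we may discard the pairs with no appearance of any
$U_i$. For a remaining pair $(G,\sigma)$, let $W$ be the appearance, among those of all the
$U_i$, with the smallest root. The block of $(G,\sigma)$ consists of the $s$ pairs obtained by
replacing $G[W]$ with the increasing copies of $U_1,\dots,U_s$ and keeping $\sigma$.

These pairs lie in $\Scal_n$, because $\Gcal$ is admissible and $\sigma$ fixes $W$ pointwise. By
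Lemma~\ref{lem:disjoint} the replacement neither creates nor destroys an appearance other than
$W$. So all $s$ pairs select the same $W$, and the blocks form a partition. The bouquet $F$ is
obtained from $G$ by deleting the vertices of $W$ other than the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Apply Lemma~\ref{lem:blocks} to the graphs provided by Theorem~\ref{thm:coset}. For any graph $H$,
whether $X\cup H\models\varphi$ depends only on the type of the rooted graph $X$, since
$X\cup H=X\oplus(K_1\cup H)$. Let $p_n(H)$ be the fraction of types in $\Acal_n$ for which it
holds. Every block represents each type in $\Acal_n$ once, so
\begin{equation}\label{eq:pH}
\Pee(C_n\cup H\models\varphi)=p_n(H)+O(\upe^{-\alpha n}).
\end{equation}
The numbers $p_n(H)$ are rational, and periodic in $n$ with a period $q$ that does not depend on
$H$. If $\varphi\in\MSO_2$, they lie in $\{0,1\}$ and we can take $q=1$. Choosing $H$ empty proves
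the first two assertions.

For the converse, let $(p_n)_n$ be a periodic sequence of rationals in $[0,1]$ with common
denominator $s$. For $1\le i\le s$ let $U_i$ be a tree on $[s+1]$, rooted at $1$, with exactly $i$
leaves other than the root. On each block of Lemma~\ref{lem:blocks}, the number of leaves takes
every value modulo $s$ once. The statement ``the number of leaves is congruent modulo $s$ to an
integer $j$ with $0\le j<sp_n$'' is expressible in $\CMSO$, because $p_n$ is periodic. Its
probability is $p_n$ up to an exponentially small error.
\end{proof}

\subsection{The law for general graphs}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $H\in\Ucal\Gcal$ and let $n>2v(H)$. Given that $\Frag(G_n)\cong H$, the largest component is
distributed, up to isomorphism, as $C_{n-v(H)}$. Theorem~\ref{thm:frag} and~\eqref{eq:pH}
therefore give
\[ \Pee(G_n\models\varphi)=\sum_{H\in\Ucal\Gcal}\Pee(R=H)\,p_{n-v(H)}(H)+o(1), \]
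and the sum depends only on $n$ modulo $q$. If $\varphi\in\MSO_2$, let $\Fcal(\varphi)$ be the set
of those $H$ for which $p_n(H)$ is identically $1$. Then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\Pee(G_n\models\varphi)=\Pee(R\in\Fcal(\varphi)),
\end{equation}
as required.
\end{proof}

\section{The limiting probabilities}\label{sec:limits}

In this section $\Gcal$ is admissible and minor-closed, and we use the unlabelled model. For
forests it is known that $\rho=0.3383\ldots$ and
$G(\rho)=1/\tau=1.9126\ldots$; see~\cite{Otter,PS}.

\subsection{Forests are the least connected class}

\begin{lemma}\label{lem:nineteen}
If $\Gcal$ is not the class of forests, then $G(\rho)<1.9$.
\end{lemma}

\begin{proof}
Put $y=T(\rho)\in(0,1]$. We first bound $\rho$. The class contains $K_3$, and it is closed under
$\oplus$ (add a bridge and contract it). Consider the rooted graphs built as follows. The root
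is joined by bridges to a multiset of rooted connected graphs. Optionally, it also lies in one
triangle, with a rooted connected graph glued to each of the other two corners. Different choices
give non-isomorphic rooted graphs, so $y\ge\rho\,\upe^y(1+y^2/2)$. Using
$\upe^y\ge1+y+y^2/2$ and $y^2/2\ge3y/4-9/32$, we find
\[ \frac1\rho\ge\frac1y+1+y+\frac{y^2}2\ge\frac1y+\frac{7y}4+\frac{23}{32}
\ge\sqrt7+\frac{23}{32}>\frac{10}3 . \]

Next we adapt Otter's dissimilarity argument~\cite{Otter}. Let $H$ be connected, and contract all
its edges other than the bridges to obtain a tree on which $\Aut(H)$ acts. Sending each
non-central edge to its end further from the centre is an equivariant bijection onto the
non-central nodes. The central nodes provide one more orbit, or two if there is a central edge
that no automorphism reverses. So $H$ has more orbits of vertices than orbits of bridges that are
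never reversed. A connected graph with such a bridge marked is the same as an unordered pair of
non-isomorphic rooted connected graphs. Summing over $H$ gives
\[ C(\rho)\le T(\rho)-\tfrac12\big(T(\rho)^2-T(\rho^2)\big)\le\tfrac12+\tfrac12T(\rho^2). \]

Since $r_1=r_2=1$ and $T(\rho)\le1$, we have
$C(\rho^k)\le T(\rho^k)\le\rho^k+\rho^{2k}+\rho^{3k-3}$. With $\rho<0.3$ and~\eqref{eq:exp}, this
yields
\[ \ln G(\rho)\le\tfrac12+T(\rho^2)+\tfrac13\sum_{k\ge3}T(\rho^k)
\le0.5+0.1251+0.0134<\ln1.9 .\qedhere \]
\end{proof}

\subsection{The closure of the set of limits}

We follow the method of~\cite[Section~4]{HMNT}. It uses Kakeya's observation, stated there as
Corollary~2.3: if a summable sequence of nonnegative numbers satisfies $a_i\le\sum_{j>i}a_j$ for
all $i>i_0$, then its set of subsums is the union of the translates of $[0,\sum_{j>i_0}a_j]$ by
the subsums of $a_1,\dots,a_{i_0}$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
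The limiting probability of being connected is $1/G(\rho)$, so the first assertion follows from
Lemma~\ref{lem:nineteen}. Let $\Lambda=\{\Pee(R\in\Fcal):\Fcal\subseteq\Ucal\Gcal\}$. As $R$ is
empty with probability at least $\tau$, we have $\Lambda\subseteq[0,1-\tau]\cup[\tau,1]$.
By~\eqref{eq:limit}, all limiting probabilities of $\MSO_2$-sentences lie in $\Lambda$. For finite
$\Fcal$, the statement ``the components with at most $K$ vertices together form a member of
$\Fcal$'' is expressible in $\FO$, and its limiting probability is within $\Pee(v(R)>K)$ of
$\Pee(R\in\Fcal)$. So the limits of $\FO$-sentences are dense in $\Lambda$.

List the numbers $\rho^{v(H)}/G(\rho)$ in order of increasing $v(H)$. A term with $v(H)=k$ is at
most the sum of the later terms whenever $\rho g_{k+1}\ge1$, which holds for all large $k$. Hence
$\Lambda$ is a finite union of closed intervals. For forests, $\rho g_{k+1}\ge3\rho>1$ for all
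$k\ge2$. The term with $k=1$ is also at most the sum of the later ones, since
$G(\rho)-1-\rho>\rho$. So we can take $i_0=1$, and $\Lambda=[0,1-\tau]\cup[\tau,1]$.
\end{proof}

\section{A class without an excluded minor\\
(proof of Proposition~\ref{prop:counter})}\label{sec:counter}

The \emph{pieces} of a graph are the components that remain when all bridges are deleted. The
\emph{$s$-blow-up} of a graph replaces each vertex by an independent set of size $s$ and each edge
by a complete bipartite graph. For $s\ge2$, the $s$-blow-up of a connected graph with at least two
vertices is connected and bridgeless. Non-isomorphic graphs have non-isomorphic $s$-blow-ups, as
one sees by grouping vertices with equal neighbourhoods.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Put $z_j=(1+2^{-j})/20$ for $j\ge0$. We choose integers $2\le s_1<s_2<\cdots$ and families
$\Bcal_j$ of $s_j$-blow-ups of connected graphs on $s_j^2$ vertices such that, with $n_j=s_j^3$,
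\[ |\Bcal_j|=\big\lceil z_{j-1}^{-n_j}\big\rceil,\qquad
|\Bcal_j|\,n_j\,\upe^{s_j^2}\,z_j^{n_j-1}\le4^{-j}. \]
This is possible for large $s_j$, since there are $2^{\Theta(s_j^4)}$ unlabelled candidates and
$z_j<z_{j-1}$. Let $\Gcal^J$ be the class of graphs whose pieces all lie in
$\{K_1\}\cup\Bcal_1\cup\dots\cup\Bcal_J$. These classes, and their union $\Gcal$, are addable and
closed under deleting bridges.

Fix $J\ge0$ and put $z=z_J\le1/10$. Let $y_N$ be the sum of $z^{v(H)}$ over the unlabelled rooted
connected $H\in\Gcal^J$ with at most $N$ vertices. We show by induction that $y_N\le2z$, starting
from $y_0=0$. Give a bouquet $U$ the weight $z^{v(U)-1}$. If $y_{N-1}\le2z$, the bouquets with at
most $N$ vertices have total weight at most $\exp(2z/(1-z))<3/2$. Those other than $K_1$ thus have
total weight below $1/2$, and the multisets of these have total weight at most $\upe$.

A rooted connected graph consists of the piece containing the root, with a bouquet glued to each
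of its vertices. If this piece lies in $\Bcal_j$, the graph is determined by the piece, the
position of the root, the bouquet at the root, and, for each of the $s_j^2$ independent sets, the
multiset of bouquets other than $K_1$ at its non-root vertices. Therefore
\[ y_N\le\frac32\,z\Big(1+\sum_{j=1}^J|\Bcal_j|\,n_j\,\upe^{s_j^2}z^{n_j-1}\Big)
\le\frac32\,z\cdot\frac43=2z. \]

It follows that $\Gcal^J$ has at most $z_J^{-n}\le20^n$ unlabelled connected graphs on $n$
vertices. Summing over the compositions of $n$, we see that $\Gcal$ has at most $40^n$ unlabelled
graphs on $n$ vertices. A connected graph in $\Gcal$ that has $n_j$ vertices and a bridge lies in
$\Gcal^{j-1}$, so there are at most $|\Bcal_j|$ such graphs. Hence $C_{n_j}$ is bridgeless with
probability at least $1/2$. If $n$ is not a cube, then $C_n$ always has a bridge. Having a bridge
is expressible in $\MSO$, so the convergence law fails.
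\end{proof}

\section{Discussion and further work}

{\bf The role of the excluded minor.}
In the proofs of Theorems~\ref{thm:conn}--\ref{thm:structure}, the excluded minor enters only
through Lemma~\ref{lem:fewcycles}. In the labelled model that lemma just says that the class is
small. So the labelled cases of Theorems~\ref{thm:conn} and~\ref{thm:gen} hold for every small
addable class that contains $K_1$ and is closed under deleting bridges. The class in
Proposition~\ref{prop:counter} is not closed under taking subgraphs. We do not know whether the
unlabelled laws hold for all addable classes of exponential growth that are.

\medskip\noindent
{\bf Unlabelled graphs on surfaces.}
The $\FO$ laws of~\cite{HMNT} for labelled graphs on a fixed surface use the fact that, with high
probability, all balls of bounded radius are planar. Our estimates for pendant copies only
distinguish exponential growth rates, and they do not give this. It would be interesting to decide
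whether these laws hold for unlabelled graphs too.

\medskip\noindent
{\bf The limiting probabilities.}
It is conjectured in~\cite{HMNT} that in the labelled model the closure of the limiting
probabilities always consists of at least four intervals. By Theorem~\ref{thm:limits}, the
unlabelled analogue fails for forests. For unlabelled planar graphs, sufficiently accurate values
of $\rho$ and $G(\rho)$ should determine the number of intervals.

\end{document}
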